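\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Crepant resolutions and the orbifold ring]{Which crepant resolutions deform \\ the orbifold cohomology ring}
\author{Claude}
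\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N35; Secondary 14E16, 14M25, 13D10}

\begin{abstract}
We determine the toric crepant resolutions of the singularity $z^k=x_1\dotsm x_n$ for which the cohomology ring of a resolved cyclic cover is always a graded flat deformation of its orbifold cohomology ring. They are exactly those that are combinatorially isomorphic to a projective resolution. We also construct toric Fano orbifolds and Calabi-Yau orbifolds with a locally projective crepant resolution for which no such deformation exists.
\end{abstract}

\maketitle

\section{Introduction}

A Gorenstein orbifold and a crepant resolution of it have the same Betti numbers, provided that the orbifold is given the cohomology of Chen and Ruan~\cite{CR}. This theorem, which goes back to Batyrev~\cite{Ba} and Yasuda~\cite{Ya}, does not require the resolution to be projective. The ring structures usually differ. Ruan~\cite{Ru} conjectured that quantum corrections from the exceptional curves turn one ring into the other; see also \cite{CoR}. Among the known cases are Hilbert schemes of points on K3 surfaces~\cite{FG}, various ADE orbifolds~\cite{Pe,LP} and toric wall-crossings~\cite{CIJ}.

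The conjecture has a consequence that makes sense for every crepant resolution. Call two graded algebras \emph{deformation related} if they are fibers of a flat family of graded algebras over a smooth connected curve. Allowing any irreducible algebraic or analytic base gives the same notion. Borisov, Chen and Smith \cite[Theorem~7.1]{BCS} constructed such a family for a complete toric orbifold and a crepant resolution given by a \emph{regular} subdivision of its fan, that is, a projective one. We ask whether the relation between the rings comes from crepancy alone, as the equality of Betti numbers does. It does not. For a basic class of singularities, it is equivalent to projectivity up to a combinatorial isomorphism.

Fix integers $n\ge3$ and $k\ge2$. The hypersurface $U:=\{z^k=x_1\dotsm x_n\}$ is the quotient of $\C^n$ by the Greene-Plesser group $\mu_k^n\cap\mathrm{SL}_n$. Its toric crepant resolutions $U_T$ correspond to the unimodular triangulations $T$ of the simplex
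\[
\Delta:=\{v\in\mathbb{R}^n_{\ge0}: v_1+\dots+v_n=k\},
\]
and $U_T\to U$ is projective exactly when $T$ is regular. Let $D_1,\dots,D_n$ be smooth divisors with normal crossings on a smooth projective variety $W$, and let $L$ be a line bundle with $L^k\cong\mathcal{O}(D_1+\dots+D_n)$. We call the associated cyclic cover $Z\to W$ a \emph{cover of type $(n,k)$}. It is a projective Gorenstein orbifold modeled on $U$, and $T$ induces a crepant resolution $Z_T\to Z$. Our main result is the following.

\begin{theorem}\label{thm:main}
For a unimodular triangulation $T$ of $\Delta$, the following are equivalent.
\begin{enumerate}
\item For every cover $Z$ of type $(n,k)$, the rings $H^*(Z_T)$ and $H^*_{orb}(Z)$ are deformation related.
\item There are a regular unimodular triangulation $T'$ of $\Delta$ and an isomorphism of simplicial complexes $T\to T'$ that carries each face of $\Delta$ to itself.
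\end{enumerate}
It is enough to test \textup{(1)} on a single cover, which depends only on $n$ and $k$.
\end{theorem}

\noindent
Condition (2) can fail already for $n=3$ and $k=4$; see Example~\ref{exa:pinwheel}. There is also a global obstruction, and it occurs in the setting of \cite{BCS}.

\begin{theorem}\label{thm:toric}
For every $d\ge12$, there are a simplicial Gorenstein toric Fano variety $X$ of dimension $d$ and a toric crepant resolution $\pi\colon Y\to X$, projective over each invariant affine open set, such that $A^*(Y)$ and $A^*_{orb}(X)$ are not deformation related. For a general Calabi-Yau hypersurface $Z\in|-K_X|$, the rings $H^*(\pi^{-1}Z)$ and $H^*_{orb}(Z)$ are not deformation related either.
\end{theorem}

\noindent
Thus no analytic family of degree-preserving corrections, whatever its origin, can extend Ruan's conjecture to all crepant resolutions. We do not settle the conjecture for projective resolutions. The criterion in Theorem~\ref{thm:main} is proved only for the Greene-Plesser groups, and we do not know the least possible dimension in Theorem~\ref{thm:toric}.

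Sturmfels~\cite{St} and Alexeev~\cite{Al} showed that regularity governs the torus-equivariant degenerations of a toric variety. The difficulty in Theorem~\ref{thm:main} is that a family of finite-dimensional rings comes with neither a toric variety nor a torus, so both have to be recovered. We first build a cover whose two rings agree in low degrees with a Veronese ring and a Stanley-Reisner ring, each enlarged by variables that mark the facets of $\Delta$. This uses algebraic approximations of classifying spaces, as in \cite{To}. We then show that the marking survives every deformation. Adding variables in order to control deformations is an idea we take from Jelisiejew~\cite{Je}. Finally, the marked Stanley-Reisner ring has no nilpotent infinitesimal symmetries, and this forces the torus to act on the whole degeneration.

Section~\ref{sec:def} contains two general facts about deformations of graded rings. In Section~\ref{sec:framed}, we compute both cohomology rings of a cover and prove that (2) implies (1). The converse occupies Sections~\ref{sec:veronese} and~\ref{sec:test}. Theorem~\ref{thm:toric} is proved in Section~\ref{sec:toric}.

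\begin{convention}
Varieties are complex, and cohomology and Chow rings have complex coefficients. A class in $H^{2j}$ is said to have degree $j$. We write $R:=\C[[t]]$, $K:=\C((t))$ and $[n]:=\{1,\dots,n\}$.
\end{convention}

\section{Deformations of Graded Rings}\label{sec:def}

This section explains how to pass from a family of finite-dimensional rings to deformations of rings of positive dimension, and when an ideal survives a deformation.

Let $B=P/I$ be a commutative graded algebra, where $P=\Sym(B_1)$ and $\dim B_1<\infty$. A \emph{deformation} of $B$ is a commutative graded $R$-algebra $\cB$ with finite free graded pieces and $\cB/t\cB\cong B$. Let $F_0$ be a row of homogeneous generators of $I$, and let the columns of $G_0$ be homogeneous generators of their syzygies. We use the standard flatness criterion \cite[Appendix~A]{Se}: a homogeneous lift $F$ of $F_0$ to $R\otimes P$ defines a deformation if and only if $G_0$ has a lift $G$ with $FG=0$.

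We say that $B$ is \emph{$N$-determined} if $I$ is generated in degrees at most $N$, and the syzygies are generated by the Koszul syzygies together with those of degree at most $N$. Every $B$ is $N$-determined for large $N$. Two graded rings \emph{agree up to degree $N$} if their quotients by the elements of degree greater than $N$ are isomorphic. For a cohomology ring, this refers to the even part.

\begin{lemma}\label{lem:trunc}
Let $A$ and $A'$ be deformation related, and suppose that they agree up to degree $N$ with $N$-determined algebras $B$ and $B'$. Then $B$ and $B'$ have deformations $\cB$ and $\cB'$ such that $\cB\otimes_R\Omega\cong\cB'\otimes_R\Omega$ for two $\C$-linear embeddings of $K$ in a field $\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the even part of the given family over a curve. Divide $\Sym(\mathcal{A}_1)$ by the ideal generated by the kernels $\mathcal{I}_j$ of the maps $\Sym^j\mathcal{A}_1\to\mathcal{A}_j$ for $j\le N$. Let $\cB$ and $\cB'$ be the base changes of this quotient to the completed local rings at the two given points. Both fraction fields contain the function field of the curve, and we take for $\Omega$ a common extension of them over it.

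It remains to check that $\cB$ is a deformation of $B$, the other case being the same. Over $R$, Nakayama's Lemma shows that $\Sym^j\mathcal{A}_1\to\mathcal{A}_j$ is surjective for $j\le N$. Hence $\mathcal{I}_j$ is a direct summand that reduces to $I_j$. Lift $F_0$ to a row $F$ with entries in the $\mathcal{I}_j$. These entries generate $\mathcal{I}_j$ for every $j\le N$. Since $\mathcal{I}_j$ is free, the syzygies of degree $j$ lift. Koszul syzygies always lift.
\end{proof}

Let $T^1(B)$ be the quotient of $\Hom_P(I,B)_0$ by the homomorphisms that come from degree zero derivations of $P$. Suppose that each variable of $P$ has a \emph{weight}, equal to $0$ or $1$, and that $I$ is homogeneous for these weights. Then $T^1(B)$ is graded by weight. Let $J\subset B$ be the ideal generated by the variables of weight one, so that $\gr_JB=B$.

\begin{lemma}\label{lem:weights}
Let $\cB$ be a deformation of $B$. If $T^1(B)$ vanishes in negative weights, then $J$ lifts to a homogeneous ideal $\cJ\subset\cB$ such that $\gr_{\cJ}\cB$ is a deformation of $B$ respecting the weights. If $T^1(B)$ also vanishes in weight zero, we can arrange that $\gr_{\cJ}\cB\cong R\otimes B$ as bigraded algebras.
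\end{lemma}

\begin{proof}
Put $w:=0$ in the first case and $w:=1$ in the second. Choose $F_0$ and $G_0$ to be bihomogeneous, and regard them as maps of weight zero between bigraded free modules. Present $\cB$ by $F=\sum F_jt^j$ and $G=\sum G_jt^j$ with $FG=0$. We claim that, in suitable coordinates, $F_j$ and $G_j$ can be taken to have only terms of weight at least $w$ for all $j>0$.

Assume this for $0<j<r$, and let a prime denote the part of weight less than $w$. The coefficient of $t^r$ in $FG$ gives $F_r'G_0+F_0G_r'=0$. Thus $F_r'$ defines a homomorphism $I\to B$. By hypothesis, $F_r'=\delta F_0+F_0Q$ for a derivation $\delta$ and a matrix $Q$. Substitute $p-t^r\delta p$ for each variable $p$, multiply $F$ on the right by $1-t^rQ$, and multiply $G$ on the left by the inverse matrix. We now have $F_r'=0$, and hence $F_0G_r'=0$. By flatness, $G_r'$ lifts to a matrix $\widetilde G$ with $F\widetilde G=0$, and we replace $G$ by $G-t^r\widetilde G$. These changes are trivial modulo $t^r$, so they converge and the claim follows.

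Let $\cJ$ be generated by the new variables of weight one. The weight zero parts $F^0$ and $G^0$ satisfy $F^0G^0=0$, so $(R\otimes P)/(F^0)$ is a deformation of $B$. It surjects onto $\gr_{\cJ}\cB$. In each degree the source is free and the two ranks are equal, so this map is an isomorphism. When $w=1$, we have $F^0=F_0$.
\end{proof}

\section{The Cohomology of Cyclic Covers}\label{sec:framed}

Here we obtain $H^*_{orb}(Z)$ and $H^*(Z_T)$ from one construction, which can be carried out in families. It is in the spirit of the description of equivariant sheaves on toric varieties in \cite{BL}.

Let $\Lambda$ be the set of $m\in\mathbb{N}^n$ for which $\deg m:=(m_1+\dots+m_n)/k$ is an integer. Put $S:=\C[x_1,\dots,x_n]$. For $J\subseteq[n]$, put $S_J:=\C[x_j:j\in J]$ and $x^J:=\prod_{j\in J}x_j$. Consider a commutative graded algebra $B$, generated in degree one, with a basis $\{y^m:m\in\Lambda\}$ such that $\deg y^m=\deg m$ and $y^my^{m'}\in\C y^{m+m'}$. Let $\fa_i$ be the ideal spanned by the $y^m$ with $m_i>0$, and let $B_J:=B/\sum_{i\notin J}\fa_i$. A \emph{framing} of $B$ is a choice of degree one elements $x_i\in\fa_i$ that make every $B_J$ a finite free $S_J$-module.

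\begin{example}
The Veronese ring $V\subset\C[u_1,\dots,u_n]$, with basis $y^m=u^m$, is framed by $x_i=ku_i^k$. Since $T$ is unimodular, the monomials of its Stanley-Reisner ring $\C[T]$ are also indexed by $\Lambda$. This ring is framed by $x_i=\sum_vv_iy^v$, where $v$ runs over the vertices of $T$. Indeed, a triangulated simplex is Cohen-Macaulay, and the $x_j$ with $j\in J$ are a system of parameters on $\C[T]_J$.
\end{example}

An \emph{adapted basis} of a framed algebra is a family of homogeneous elements $y_a$, each with a \emph{type} $I_a\subseteq[n]$, such that $y_a\in\bigcap_{i\in I_a}\fa_i$ and $\{y_a:I_a\subseteq J\}$ is an $S_J$-basis of $B_J$ for every $J$.

\begin{lemma}\label{lem:basis}
Every framed algebra has an adapted basis. The number of its elements with a given type and degree depends only on $n$ and $k$.
\end{lemma}

\begin{proof}
Suppose that the elements whose type is a proper subset of $J$ have been chosen. Restricting to the rings $B_{J'}$ with $J'\subsetneq J$ shows that they are linearly independent in $B_J/(x_j:j\in J)$. Given $b\in B_J$, write its image in $B_{J'}$ as $\sum_{I_a\subseteq J'}p_{a,J'}y_a$. For fixed $a$, the polynomials $p_{a,J'}$ are compatible under restriction, so they come from a single $p_a\in S_J$. The difference $b-\sum p_ay_a$ vanishes in every $B_{J'}$. It is therefore a combination of monomials $y^m$ with support exactly $J$. We can complete the basis with such combinations, and they lie in $\bigcap_{i\in J}\fa_i$. The second assertion follows by comparing Hilbert series.
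\end{proof}

Let $\mathcal{P}$ be the additive category generated by objects $[I]$ for $I\subseteq[n]$ and their degree shifts, in which the graded module of morphisms from $[I]$ to $[J]$ is $x^{I\setminus J}S$. Set $[I]\otimes[J]:=[I\cup J]$. Both the composition and the tensor product of morphisms are given by multiplication in $S$. For an adapted basis, write $y_ay_b=\sum_cp_{ab}^cy_c$. Reduction modulo $\fa_i$ shows that $x_i$ divides $p_{ab}^c$ whenever $i\in(I_a\cup I_b)\setminus I_c$. Hence $B$ makes $\bigoplus_a[I_a](-\deg y_a)$ a commutative algebra in $\mathcal{P}$.

Let $Z$ be a cover of type $(n,k)$, and let $Z_I$ be the reduced preimage of $D_I:=\bigcap_{i\in I}D_i$. Thus $Z_\emptyset=Z$, and $Z_I\cong D_I$ for $I\ne\emptyset$. Let $x_i$ act as the class of the Cartier divisor pulled back from $D_i$. This class has support on $Z_i$, so it gives a morphism $\gamma_i\colon\C_{Z_i}\to\C_Z[2]$ in the derived category of sheaves. Its composites with the restriction $\rho_i\colon\C_Z\to\C_{Z_i}$, in either order, are multiplication by $x_i$. Tensoring with $\C_{Z_i}$ turns $\rho_i$ into the identity and $\gamma_i$ into $x_i$. Since $\C_{Z_I}=\bigotimes_{i\in I}\C_{Z_i}$, we obtain an $S$-linear symmetric monoidal functor on $\mathcal{P}$ with
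\[
[I](-j)\longmapsto\C_{Z_I}[-2j],\qquad
x^{I\setminus J}\longmapsto\bigotimes_{i\in I\setminus J}\gamma_i\otimes\bigotimes_{i\in J\setminus I}\rho_i\otimes\bigotimes_{i\in I\cap J}\mathrm{id}.
\]
Applying it to $B$ and taking cohomology produces a graded ring
\[
H(Z,B):=\bigoplus_aH^*(Z_{I_a})\,y_a
\]
together with a homomorphism $B\to H(Z,B)$.

\begin{proposition}\label{pro:rings}
For any adapted bases, $H(Z,V)\cong H^*_{orb}(Z)$ and $H(Z,\C[T])\cong H^*(Z_T)$ as graded rings.
\end{proposition}

\begin{proof}
Reduction modulo the $\fa_i$ shows that a change of adapted basis is an isomorphism in $\mathcal{P}$, so the choice does not matter. For $V$, take the $y^m$ with $0\le m_i<k$, the type being the support of $m$. They correspond to the elements of $\mu_k^n\cap\mathrm{SL}_n$, and $\deg m$ is the age. If $m''$ is the reduction of $m+m'$ modulo $k$, then
\[
y^my^{m'}=y^{m''}\prod_{m_i+m_i'\ge k}(x_i/k).
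\]
On the smooth stack with coarse space $Z$, the class $x_i/k$ is that of the smooth divisor over $D_i$. The factors with $m_i+m_i'=k$ give the Gysin map to the sector $m''$. Those with $m_i+m_i'>k$ give the Euler class of the obstruction bundle. This is the product of an abelian orbifold \cite{CH}; compare \cite[Section~6]{BCS}.

For the second ring, let $\mathbb{T}$ be the torus of $U$, let $\pi\colon U_T\to U$ be the resolution, and let $U_I:=\{x_i=0:i\in I\}$. The equivariant cohomology of a smooth toric variety is the Stanley-Reisner ring of its fan. Apply this to $U_T$ and to the complement of $\pi^{-1}U_I$. The restriction map is surjective, so in the equivariant derived category of $U$ we have
\[
\Hom^*(\C_{U_I},R\pi_*\C)=H^*_{\mathbb{T}}(U_T,\,U_T\setminus\pi^{-1}U_I)=\bigcap_{i\in I}\fa_i\subseteq\C[T].
\]
An adapted basis therefore gives a morphism $\bigoplus_a\C_{U_{I_a}}[-2\deg y_a]\to R\pi_*\C$. The same formula, with $I=I_a\cup I_b$, shows that it respects products. Over a point where exactly the $x_j$ with $j\in J$ vanish, the fiber of $\pi$ has cohomology $\C[T]_J/(x_j:j\in J)$. The $y_a$ with $I_a\subseteq J$ are a basis of this space, so the morphism is an isomorphism.

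The line bundles $\mathcal{O}(D_i)$ and $L$, with their tautological sections on $Z$, define a smooth map $Z\to[U/\mathbb{T}]$. By definition, $Z_T$ is the pullback of $[U_T/\mathbb{T}]$. Proper base change completes the proof.
\end{proof}

\begin{proposition}\label{pro:suff}
In Theorem~\ref{thm:main}, \textup{(2)} implies \textup{(1)}.
\end{proposition}

\begin{proof}
Let $h\colon\Lambda\to\Z$ be a convex piecewise linear function whose domains of linearity are the cones over $T'$. As in \cite[Section~7]{BCS}, the rule
\[
y^my^{m'}:=s^{h(m)+h(m')-h(m+m')}y^{m+m'}
\]
defines algebras $B(s)$, generated in degree one, with $B(1)=V$ and $B(0)=\C[T']$. The isomorphism $\C[T]\cong\C[T']$ preserves the ideals $\fa_i$. Use it to transport the framing of $\C[T]$ and an adapted basis to $B(0)$. By Lemma~\ref{lem:basis}, this basis can be matched with an adapted basis of $V$, preserving types and degrees. Define $x_i(s)$ and $y_a(s)$ by linear interpolation between $s=0$ and $s=1$.

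The condition that the $y_a(s)$ with $I_a\subseteq J$ span $B(s)_J/(x_j(s):j\in J)$ can be checked in finitely many degrees, so it is open. Where it holds, they generate $B(s)_J$ over $S_J$, and the Hilbert series shows that they are a basis. Over an open subset of $\mathbb{A}^1$ containing $0$ and $1$, we thus have framed algebras whose structure constants are regular functions of $s$. By Proposition~\ref{pro:rings}, the rings $H(Z,B(s))$ form the required family.
\end{proof}

\section{Degenerations of the Veronese Ring}\label{sec:veronese}

We next show that a degeneration of $V$ to $\C[T]$ which keeps track of the facets is a Gr\"obner degeneration. For a framed algebra $B$, set $M(B):=\bigoplus_{i=1}^n(B/\fa_i)^{\oplus2}$, generated in degree zero. In $\C[T]$, the ideal $\fa:=\bigcap_i\fa_i$ is the ideal of the boundary complex $\partial T$.

\begin{lemma}\label{lem:diag}
A degree zero derivation of $\C[T]$ that preserves $\fa$ multiplies each variable $y^v$ by a scalar.
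\end{lemma}

\begin{proof}
In characteristic zero, a derivation that preserves an ideal also preserves its minimal primes. Hence the transpose of our derivation on $\C[T]_1^*$ preserves the coordinate subspace of every maximal simplex of $T$ and of $\partial T$. The link of an interior vertex in $T$, and the link of a boundary vertex in $\partial T$, are spheres. Every vertex is therefore an intersection of such simplices, and every coordinate axis is preserved.
\end{proof}

\begin{proposition}\label{pro:grobner}
Let $\cB$ be a deformation of $\C[T]$, and let $\cM$ be a finitely generated graded $\cB$-module, flat over $R$, with $\cM/t\cM\cong M(\C[T])$. If the pair $(\cB_K,\cM_K)$ is isomorphic to $(V_K,M(V)_K)$, then $T$ satisfies condition \textup{(2)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Identify the two pairs. Choose $\lambda\in\Z^n$ taking distinct values on the lattice points of $\Delta$, and let $\delta$ be the derivation $y^m\mapsto\langle\lambda,m\rangle y^m$ of $V_K$. Let $r\ge0$ be the least integer such that $t^r\delta$ preserves $\cB_1$. Then $t^r\delta$ preserves $\cB$ and the ideal $\Ann\cM=\cB\cap\Ann\cM_K$. The image of this ideal in $\C[T]$ has radical $\fa$, because the support of a finite module commutes with base change. So the reduction $\bar\delta$ of $t^r\delta$ preserves $\fa$, and it is diagonal by Lemma~\ref{lem:diag}.

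If $r>0$, then $\bar\delta$ is nonzero in degree one, while all of its eigenvalues are zero. Hence $r=0$. The differences of the eigenvalues of $\delta$ are units in $R$, so
\[
\cB_1=\bigoplus_{v\in\Delta\cap\Z^n}R\,t^{h(v)}y^v
\]
for some integers $h(v)$. The reductions of these generators are eigenvectors of $\bar\delta$ with distinct eigenvalues. Up to scalars, they are the variables of $\C[T]$. We obtain a bijection from the vertices of $T$ to $\Delta\cap\Z^n$. Under it, the Stanley-Reisner ideal of $T$ becomes the initial ideal of the toric ideal of $V$ for the weight vector $h$. A squarefree monomial initial ideal of this toric ideal is the Stanley-Reisner ideal of a regular unimodular triangulation \cite[Theorem~8.3 and Corollary~8.9]{St}. Call this triangulation $T'$.

It remains to match the facets. Write $\fa_i'$ for the ideals of the facets in $\C[T']$, and identify $\C[T']$ with $\C[T]$. The image of $\cM$ in the summand $(V/\fa_i)_K^{\oplus2}$ is generated by its degree zero part, which is a lattice of rank two. This image is therefore free of rank two over the image of $\cB$ in $(V/\fa_i)_K$. The special fiber of the latter ring is a quotient of $\C[T']/\fa_i'$ with the same Hilbert function, so it equals $\C[T']/\fa_i'$. We get a surjection
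\[
\bigoplus_j(\C[T]/\fa_j)^{\oplus2}\longrightarrow(\C[T']/\fa_i')^{\oplus2}.
\]
Some generator has nonzero image in degree zero, which gives $\fa_j\subseteq\fa_i'$ for some $j$. The Hilbert functions force equality. Thus the isomorphism $T\to T'$ permutes the facets of $\Delta$. After permuting the coordinates of $T'$, it preserves each facet, and hence each face.
\end{proof}

\section{The Test Cover}\label{sec:test}

In this section, we encode the module $M(B)$ in a ring, realize that ring in the cohomology of a cover, and finish the proof of Theorem~\ref{thm:main}.

Introduce variables $e_i,f_i$ of degree one for $i\in[n]$, and put $E_i:=\{e_i,f_i\}$. For a framed algebra $B$, define
\[
B^\sharp:=\frac{B[e_1,f_1,\dots,e_n,f_n]}{\langle E_i\fa_i,\ E_iE_j:i\ne j\rangle}
=B\oplus\bigoplus_{i=1}^n(e_i,f_i)\,(B/\fa_i)[e_i,f_i].
\]
Give $B$ weight zero and the new variables weight one. If $J$ is the ideal that they generate, then $B^\sharp/J=B$ and $J/J^2=M(B)(-1)$.

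\begin{lemma}\label{lem:T1}
The space $T^1(\C[T]^\sharp)$ vanishes in negative weights, and $T^1(V^\sharp)$ vanishes in nonpositive weights.
\end{lemma}

\begin{proof}
Let $B=P/I$ be one of the two rings, and let $\hat\fa_i\subset P$ be the preimage of $\fa_i$. The ideal of $B^\sharp$ is generated by $I$, the products $E_i\hat\fa_i$, and the products $E_iE_j$. Let $\varphi$ be a homomorphism from this ideal to $B^\sharp$ of degree zero and weight $w$, with $w$ in the stated range. We subtract derivations until $\varphi$ vanishes on each kind of generator.

If $w<0$, then $\varphi(I)=0$. If $w=0$ and $B=V$, the restriction of $\varphi$ to $I$ is a section of the normal bundle of the Veronese embedding of $\PP^{n-1}$. Since $H^1(T_{\PP^{n-1}})=H^1(\mathcal{O}_{\PP^{n-1}})=0$, it comes from a derivation of $P$. So we may assume that $\varphi(I)=0$. For $a\in E_i$, the map $p\mapsto\varphi(ap)$ now factors through a $B$-linear map on $\fa_i$. If $E_i=\{a,a'\}$, then
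\begin{equation}\label{eq:two}
a'\varphi(ap)=a\,\varphi(a'p).
\end{equation}
If $w\le-2$, these maps are zero.

Suppose that $w=-1$. Then $\varphi(ap)\in B$, and \eqref{eq:two} shows that $\varphi(ap)\in\fa_i$. We claim that $\End_B(\fa_i)=B$. The ideal $\fa_i$ contains the nonzerodivisor $x_i$, so its endomorphism ring is a finite extension of $B$ in the total quotient ring. At a height one prime containing $\fa_i$, the ring $B$ is a discrete valuation ring. This holds for $V$ by normality, and for $\C[T]$ because a maximal simplex of $\partial T$ lies in a unique maximal simplex of $T$. The extension is thus trivial in codimension one, and the claim follows because $B$ is Cohen-Macaulay. Hence $\varphi(ap)=\ell_ap$ for some $\ell_a\in B_1$, and we subtract $\sum_a\ell_a\,\partial/\partial a$.

Suppose that $w=0$ and $B=V$. Write $\varphi(ap)=\sum_c\psi_{a,c}(p)\,c$, where $\psi_{a,c}\colon\fa_i\to V/\fa_l$ for $c\in E_l$. If $l\ne i$, then $c\,\varphi(ap)=p\,\varphi(ac)$, and $\varphi(ac)$ is a quadratic form in the new variables with constant coefficients. Comparing the coefficients of $c^2$ shows that $\psi_{a,c}$ is multiplication by a constant. We remove it with a multiple of $c\,\partial/\partial a$. Equation \eqref{eq:two} now gives $\varphi(ap)=\psi_i(p)\,a$ for a single map $\psi_i\colon\fa_i\to V/\fa_i$ of degree zero. Such a map is a section of the normal bundle of the hyperplane $u_i=0$. It is therefore induced by $\ell\,\partial/\partial u_i$ for a linear form $\ell$ in $u_1,\dots,u_n$. This derivation of $V$ preserves $\fa_j$ for $j\ne i$, and we subtract its lift to $P$.

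In every case we have reached $\varphi(E_i\hat\fa_i)=0$ for all $i$. For $a\in E_i$ and $b\in E_j$ with $i\ne j$, it follows that $x_i\varphi(ab)=b\,\varphi(ax_i)=0$, and likewise $x_j\varphi(ab)=0$. As a $B$-module, $B^\sharp$ is a direct sum of $B$ and copies of the $B/\fa_l$. On each summand, one of $x_i$ and $x_j$ is a nonzerodivisor. Hence $\varphi(ab)=0$.
\end{proof}

\begin{lemma}\label{lem:cover}
For every $N$, there is a cover $Z$ of type $(n,k)$ such that $H(Z,B)$ agrees with $B^\sharp$ up to degree $N$ for every framed algebra $B$.
\end{lemma}

\begin{proof}
Take $m$ large compared with $N$ and $n$. Choose a smooth hypersurface of degree $k$ in $\PP^m$ and a point outside it. Let $W_0\subset(\PP^m)^n$ be a general complete intersection of very ample divisors, of dimension $2m-1$. Let $D_i$ and $C_i$ be the preimages in $W_0$ of the hypersurface and of the point under the $i$-th projection. By Bertini's Theorem, $D:=\sum D_i$ has simple normal crossings. The $C_i$ are smooth of dimension $m-1$, pairwise disjoint, and transverse to the strata of $D$. They have trivial normal bundles, and $C_i\cap D_i=\emptyset$.

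Blow up the $C_i$. Then blow up $C_i\times\PP^{\lfloor m/2\rfloor}$ inside each exceptional divisor $C_i\times\PP^{m-1}$. Let $W$ be the result, and let $e_i$ and $f_i$ be the classes of the total transforms of the two exceptional divisors. The pullbacks of the $D_i$ and of $L=\mathcal{O}(1,\dots,1)$ define the cover $Z\to W$. The Lefschetz Theorem and the blow-up formula show that, up to degree $N$, the stratum $D_I\subseteq W$ has cohomology
\begin{equation}\label{eq:strata}
S\oplus\bigoplus_{i\notin I}(e_i,f_i)\,(S/x_iS)[e_i,f_i].
\end{equation}

This describes $H^*(Z_I)$ when $I\ne\emptyset$. The space $H^j(Z)$ is the sum of $H^j(W)$ and groups $H^j_c(W\setminus D,\mathcal{L})$, for local systems $\mathcal{L}$ pulled back from $W_0\setminus D$. The varieties $W_0\setminus D$ and $C_i\setminus D$ are smooth and affine of dimension at least $m-1$. The preimage of $C_i\setminus D$ in $W$ is its product with a projective variety. By Artin vanishing and the long exact sequences with compact supports, the additional groups vanish for $j<m-1$. So \eqref{eq:strata} also describes $H^*(Z)$ in our range.

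The ideal $\fa_i$ is generated by $x_i$ and the $y_a$ with $i\in I_a$. In $H(Z,B)$, these elements are annihilated by $e_i$ and $f_i$, because $C_i\cap D_i=\emptyset$. Also $E_iE_j=0$ for $i\ne j$. Hence $B\to H(Z,B)$ extends to a homomorphism $B^\sharp\to H(Z,B)$. Comparing the coefficients of each $y_a$ with \eqref{eq:strata} shows that it is bijective up to degree $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Proposition~\ref{pro:suff}. For the other, choose $N$ such that $V^\sharp$ and the finitely many rings $\C[T]^\sharp$ are $N$-determined, and take $Z$ from Lemma~\ref{lem:cover}. Suppose that $H^*_{orb}(Z)$ and $H^*(Z_T)$ are deformation related. Proposition~\ref{pro:rings} and Lemma~\ref{lem:trunc} give deformations $\mathcal{C}$ of $V^\sharp$ and $\mathcal{C}'$ of $\C[T]^\sharp$ with a common fiber $C$ over a field $\Omega$. By Lemmas~\ref{lem:weights} and~\ref{lem:T1}, they carry ideals $\cJ$ and $\cJ'$. Let $J$ and $J'$ be the resulting ideals of $C$. The second part of Lemma~\ref{lem:weights} gives
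\[
C/J\cong V_\Omega,\qquad J/J^2\cong M(V)_\Omega(-1).
\]

We claim that $J'=J$. The ideal $J$ is prime and $J/J^2$ is a torsion module over $C/J$. By Nakayama's Lemma, the localization of $C$ at $J$ is a field. Thus $J$ is a minimal prime, and $C/J$ has dimension $n$. If $J'\not\subseteq J$, then $J$ is an associated prime of the module $J'$. In that case $\cJ'_K$ also has an associated prime of dimension $n$, and so it has a graded submodule of dimension $n$. Intersecting this submodule with $\cJ'$ and reducing modulo $t$ gives a submodule of
\[
\cJ'/t\cJ'=\bigoplus_i(e_i,f_i)\,(\C[T]/\fa_i)[e_i,f_i]
\]
with the same Hilbert function. This is impossible, since all associated primes of the displayed module have dimension $n+1$. Hence $J'\subseteq J$. The two ideals have the same Hilbert function, which proves the claim.

Put $\cB:=\mathcal{C}'/\cJ'$ and $\cM:=(\cJ'/\cJ'^2)(1)$. They are flat over $R$, with special fibers $\C[T]$ and $M(\C[T])$. By the claim, the pair $(\cB_K,\cM_K)$ becomes isomorphic to $(V,M(V))$ over $\Omega$. Such isomorphisms are parametrized by a $K$-scheme of finite type, so one exists over a finite extension of $K$. After replacing $t$ by a root of $t$, Proposition~\ref{pro:grobner} applies.
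\end{proof}

\begin{example}\label{exa:pinwheel}
Let $n=3$ and $k=4$, and write $abc$ for the point $(a,b,c)$. Join $211$ to all lattice points on the side $c=0$. Join $121$ to those on $a=0$, join $112$ to those on $b=0$, and join the three interior points to each other. This is a lattice version $T$ of the standard non-regular triangulation \cite{DRS}. A strictly convex height function would satisfy
\[
h(130)+h(121)>h(040)+h(211),\qquad 4h(130)<3h(040)+h(400).
\]
These give $4h(121)-4h(211)>h(040)-h(400)$, and the three cyclic shifts of this inequality add up to $0>0$.

An isomorphism as in condition (2) fixes the boundary vertices. The vertex joined to a whole side must remain at lattice distance one from it. Thus $T'$ is either $T$ or its mirror image, and neither is regular. Hence some cyclic cover of degree four has $H^*(Z_T)$ and $H^*_{orb}(Z)$ not deformation related.
\end{example}

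\section{Toric Fano and Calabi-Yau Orbifolds}\label{sec:toric}

We now prove Theorem~\ref{thm:toric}. Call $B=P/I$ \emph{inextensible} if every homomorphism $I\to B$ of degree $-1$ comes from a derivation of $P$ with constant coefficients. This property is unchanged by field extensions. The use of such homomorphisms to detect hyperplane sections goes back to Pinkham~\cite{Pi}; see \cite{CS} for K3 surfaces and \cite{CI} for their Stanley-Reisner degenerations.

Let $N_0:=\{c\in\Z^4:c_0+\dots+c_3=0\}$, and let $\varepsilon_0,\dots,\varepsilon_3$ be the standard basis of $\Z^4$. Let $\Sigma_0$ be the complete fan with ray generators $b_i:=4\varepsilon_i-(1,1,1,1)$. Its deformed group ring has basis $\{y^c:c\in N_0\}$, where $y^cy^{c'}$ is $y^{c+c'}$ if $c$ and $c'$ lie in a common cone and is zero otherwise. The degree of $y^c$ is $-\min_ic_i$. Sending $y^c$ to the monomial with exponent $c-(\min_ic_i)(1,1,1,1)$ identifies this ring with the fourth Veronese subring
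\[
B_{orb}:=\bigl(\C[u_0,\dots,u_3]/(u_0u_1u_2u_3)\bigr)^{(4)}.
\]
The fourth Veronese ring of $\PP^3$ is defined by quadrics with linear first syzygies \cite{Gr}. The ring $B_{orb}$ is its quotient by a linear nonzerodivisor, so $B_{orb}$ is $3$-determined.

\begin{lemma}\label{lem:quartic}
If $\cB$ is a deformation of $B_{orb}$, then $\cB_K$ is not inextensible.
\end{lemma}

\begin{proof}
The special fiber $Q$ of $\Proj\cB$ is the quartic $u_0u_1u_2u_3=0$. On it $\mathcal{O}(1)=H^4$, where $H$ is the hyperplane bundle of $\PP^3$, and $H^1(Q,H^j)=0$ for all $j$. Lifts of a line bundle to successive thickenings are therefore unique. The obstructions are additive and lie in the vector space $H^2(Q,\mathcal{O})$. Since $H^4$ lifts to all orders, so does $H$. Grothendieck's Existence Theorem gives a line bundle $\mathcal{H}$ on $\Proj\cB$ with $\mathcal{H}^4\cong\mathcal{O}(1)$. Its section ring is a deformation of $\C[u]/(u_0u_1u_2u_3)$, so it equals $R[u]/(z)$ for a quartic form $z$. By Nakayama's Lemma, $\cB$ is the fourth Veronese subring of this ring.

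Thus $\cB_K=P/I$ is the quotient of $K[u]^{(4)}=P[z]/\widetilde I$ by the degree one element $z$. Each $g\in I$ lifts to an element $g+z\varphi(g)+z^2(\dotsb)$ of $\widetilde I$. Because $z$ is a nonzerodivisor, this defines a homomorphism $\varphi\colon I\to\cB_K$ of degree $-1$. Suppose that $\varphi$ is the derivative in a direction $\xi$. After translating the variables of $P$ by $z\xi$, the quadrics generating $\widetilde I$ have no terms linear in $z$. Then $z\mapsto-z$ is an automorphism of $K[u]^{(4)}$ whose eigenspaces in degree one have dimensions $34$ and $1$.

Over the algebraic closure, this automorphism comes from a diagonalizable nonscalar element of $\mathrm{GL}_4$. Let $u$ and $u'$ be eigenvectors with different eigenvalues. The eigenvalues on $u^4,u^3u',\dots,u'^4$ form a nonconstant geometric progression in $\{\pm1\}$. Each sign then occurs at least twice, which is a contradiction.
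\end{proof}

The next lemma is a special case of the computation of Altmann and Christophersen~\cite{AC}. We include a direct proof.

\begin{lemma}\label{lem:sphere}
Let $T$ be a flag triangulation of the $2$-sphere in which every vertex has at least five neighbors. Then $\C[T]$ is $3$-determined, and $\cB_K$ is inextensible for every deformation $\cB$ of $\C[T]$.
\end{lemma}

\begin{proof}
Write $y_v$ for the variables. The ideal $I$ is generated by quadratic monomials, so its syzygies are generated by linear and Koszul ones. Let $\varphi\colon I\to\C[T]$ be nonzero of degree $-1$. We may assume that $\varphi$ is homogeneous in each variable separately. After scaling, $\varphi(y_uy_v)=y_w$ for some non-edge $\{u,v\}$ and some vertex $w$.

Suppose that $w\notin\{u,v\}$. Then $\varphi$ kills all the other generators. If $p\notin\{u,v\}$ is not adjacent to $u$, then $y_py_w=y_v\varphi(y_uy_p)=0$. Hence $u$ is adjacent to $w$ and to every neighbor of $w$ other than $u$ and $v$. The link of $w$ is a cycle without chords, so it has at most four vertices. This contradicts the hypothesis.

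We may therefore assume that $w=v$. Then $\varphi(y_uy_p)=\lambda_py_p$ for the vertices $p\ne u$ not adjacent to $u$, and $\varphi$ kills the other generators. We have $\lambda_p=\lambda_q$ whenever $p$ and $q$ are adjacent. Since $T$ is flag, $u$ and its neighbors induce the closed star of $u$. The remaining vertices induce a deformation retract of the complement of this disc, which is connected. Thus all $\lambda_p$ equal $1$ and $\varphi=\partial/\partial y_u$.

Finally, let $\mathcal{I}$ be the ideal of $\cB$. The reduction modulo $t$ of the finite $R$-module $\Hom(\mathcal{I},\cB)_{-1}$ injects into $\Hom(I,\C[T])_{-1}$. By Nakayama's Lemma, this module is generated by the partial derivatives.
\end{proof}

Translation by $(1,1,1,1)$ identifies the convex hull of the $b_i$ with the tetrahedron $\{a\in\mathbb{R}^4_{\ge0}:a_0+\dots+a_3=4\}$. A triangulation of its boundary that uses all lattice points defines a crepant resolution of $X(\Sigma_0)$.

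\begin{lemma}\label{lem:triang}
There is such a triangulation $T$ that is flag, is regular on each facet, and has at least five neighbors at every vertex.
\end{lemma}

\begin{proof}
On the facet $a_l=0$, use the coordinates $abc=(a_{l+1},a_{l+2},a_{l+3})$, with indices modulo $4$. Start with the triangulation by lattice lines parallel to the sides, and make the three flips
\[
\{130,031\}\to\{040,121\},\quad\{103,013\}\to\{004,112\},\quad\{022,112\}\to\{121,013\}.
\]
This triangulation of the facet is regular. It is induced by the heights $2(a^2+b^2+c^2)$, lowered by $5$, $5$, $3$ and $13$ at the points $040$, $013$, $103$ and $004$ respectively.

A lattice point on an edge of the tetrahedron has one name in each facet that contains it. The table lists these names and the number of triangles at the point in each of those facets.
\[
\begin{array}{c|c|c|c|c|c}
400,040,004&310,031&220,022&130,013&301,103&202,202\\ \hline
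1+2+2&3+2&3+2&2+3&3+2&3+3
\end{array}
\]
The links of the three interior points of a facet are the cycles
\begin{align*}
211&:\ 310,\,220,\,121,\,112,\,202,\,301;\\
121&:\ 211,\,220,\,130,\,040,\,031,\,022,\,013,\,112;\\
112&:\ 211,\,121,\,013,\,004,\,103,\,202.
\end{align*}
So every vertex has at least five neighbors. These three cycles have no chords. The other vertices induce the graph formed by the subdivided edges of the tetrahedron and the four edges $\{310,301\}$. Its only triangles are the four faces $\{400,310,301\}$. Hence every triangle in the graph of $T$ is a face. Four pairwise adjacent vertices would then span the whole sphere, so $T$ is flag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Write $d=3+m_1+m_2+m_3$ with all $m_j\ge3$. The vectors $\nu_j:=\varepsilon_j-\varepsilon_0$ for $1\le j\le3$ are a basis of $N_0$. In $N_0\oplus\Z^{m_1}\oplus\Z^{m_2}\oplus\Z^{m_3}$, let $w_{j,1},\dots,w_{j,m_j}$ be the standard basis of $\Z^{m_j}$, and put $w_{j,0}:=\nu_j-\sum_{i\ge1}w_{j,i}$. Consider the cones generated by a cone of $\Sigma_0$ and, for each $j$, a proper subset of $\{w_{j,0},\dots,w_{j,m_j}\}$. They form the fan of a simplicial toric variety $X$, which is an $X(\Sigma_0)$-bundle over $\PP^{m_1}\times\PP^{m_2}\times\PP^{m_3}$. Replacing $\Sigma_0$ by the fan over the triangulation in Lemma~\ref{lem:triang} gives a crepant resolution $\pi\colon Y\to X$. It is projective over each invariant affine open set.

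Consider the maximal cone that omits $b_l$ and the vectors $w_{j,i(j)}$. The linear function $\chi$ equal to $1$ on its generators is integral and restricts to $-c_l$ on $N_0$. We have $\chi(b_l)=-3$ and $\chi(w_{j,i(j)})=\chi(\nu_j)-m_j<1$. Hence $X$ is Gorenstein and Fano.

By \cite[Theorem~1.1]{BCS}, the orbifold Chow ring of a complete toric orbifold is the quotient of its deformed group ring by the forms $\sum_b\theta(b)y^b$. Here $b$ runs over the ray generators and $\theta$ over the dual lattice. In our case, these relations identify the variables attached to $w_{j,0},\dots,w_{j,m_j}$ with one degree one element of the ring of the fiber. We obtain
\[
A^*_{orb}(X)\cong B_{orb}/(\ell_j^{\,m_j+1}:1\le j\le3),\qquad
A^*(Y)\cong\C[T]/(\ell_j'^{\,m_j+1}:1\le j\le3)
\]
for elements $\ell_j$ and $\ell_j'$ of degree one. These rings agree with $B_{orb}$ and $\C[T]$ up to degree $3$. If they were deformation related, then Lemma~\ref{lem:trunc} would give deformations of $B_{orb}$ and $\C[T]$ with a common fiber over $\Omega$. Lemmas~\ref{lem:quartic} and~\ref{lem:sphere} exclude this.

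The system $|-K_X|$ is ample and has no base points. A general member $Z$ is transverse to the toric strata, so it is a Calabi-Yau orbifold and $\pi^{-1}Z$ is a crepant resolution of it. By transversality, restriction is a ring homomorphism $H^*_{orb}(X)\to H^*_{orb}(Z)$. Every sector of $X$ is a rational homology manifold of dimension at least $9$. By the Lefschetz Theorem, this map is bijective up to degree $3$.

The smooth variety $Y\setminus\pi^{-1}Z$ is proper over the affine variety $X\setminus Z$, with fibers of dimension at most two. By Artin vanishing and the Leray spectral sequence, its groups $H^j$ vanish for $j>d+4$. Dually, its groups $H^j_c$ vanish for $j<d-4$. Since $d\ge12$, the map $H^j(Y)\to H^j(\pi^{-1}Z)$ is bijective for $j\le6$. Thus the two rings attached to $Z$ also agree with $B_{orb}$ and $\C[T]$ up to degree $3$, and the same three lemmas apply.
\end{proof}

\begin{remark}
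The grading is essential in the toric statement. Each of $\Spec A^*_{orb}(X)$ and $\Spec A^*(Y)$ is a fiber of a finite flat map to $\mathbb{A}^d$ from a reduced scheme, the spectrum of a deformed group ring. Both are therefore smoothable, and as ungraded algebras they lie in one irreducible family. The family constructed in \cite{BCS} and the one predicted by Ruan are graded.
\end{remark}

\begin{thebibliography}{DRS}

\bibitem[Al]{Al} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. \textbf{155} (2002).

\bibitem[AC]{AC} K.~Altmann and J.~A. Christophersen, \emph{Deforming Stanley-Reisner schemes}, Math. Ann. \textbf{348} (2010).

\bibitem[Ba]{Ba} V.~V. Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999).

\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

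\bibitem[BCS]{BCS} L.~A. Borisov, L.~Chen and G.~G. Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem[CH]{CH} B.~Chen and S.~Hu, \emph{A deRham model for Chen-Ruan cohomology ring of abelian orbifolds}, Math. Ann. \textbf{336} (2006).

\bibitem[CR]{CR} W.~Chen and Y.~Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. \textbf{248} (2004).

\bibitem[CI]{CI} J.~A. Christophersen and N.~O. Ilten, \emph{Degenerations to unobstructed Fano Stanley-Reisner schemes}, Math. Z. \textbf{278} (2014).

\bibitem[CIJ]{CIJ} T.~Coates, H.~Iritani and Y.~Jiang, \emph{The crepant transformation conjecture for toric complete intersections}, Adv. Math. \textbf{329} (2018).

\bibitem[CoR]{CoR} T.~Coates and Y.~Ruan, \emph{Quantum cohomology and crepant resolutions: a conjecture}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[CS]{CS} S.~Coughlan and T.~Sano, \emph{Smoothing cones over K3 surfaces}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018).

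\bibitem[DRS]{DRS} J.~A. De~Loera, J.~Rambau and F.~Santos, \emph{Triangulations}, Springer, 2010.

\bibitem[FG]{FG} B.~Fantechi and L.~G\"ottsche, \emph{Orbifold cohomology for global quotients}, Duke Math. J. \textbf{117} (2003).

\bibitem[Gr]{Gr} M.~L. Green, \emph{Koszul cohomology and the geometry of projective varieties II}, J. Differential Geom. \textbf{20} (1984).

\bibitem[Je]{Je} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020).

\bibitem[LP]{LP} Q.~Li and F.~Perroni, \emph{Equivariant cohomological crepant resolution conjecture for ADE-orbifolds}, arXiv:2609.17494.

\bibitem[Pe]{Pe} F.~Perroni, \emph{Chen-Ruan cohomology of ADE singularities}, Internat. J. Math. \textbf{18} (2007).

\bibitem[Pi]{Pi} H.~C. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Ru]{Ru} Y.~Ruan, \emph{The cohomology ring of crepant resolutions of orbifolds}, Contemp. Math. \textbf{403} (2006).

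\bibitem[Se]{Se} E.~Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.

\bibitem[St]{St} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Amer. Math. Soc., 1996.

\bibitem[To]{To} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67} (1999).

\bibitem[Ya]{Ya} T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compos. Math. \textbf{140} (2004).

\end{thebibliography}

\end{document}
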